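\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp rates in the V-monotone central limit theorem]{Sharp rates in the V-monotone central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the V-monotone central limit theorem to triangular arrays with finite variances and show that, for arrays with uniformly small variances, it holds if and only if the Lindeberg condition does. We bound the Kolmogorov distance to the limit law by the fourth root of the Lyapunov ratio. For identically distributed variables we find the optimal rate of convergence under a moment assumption of any order greater than two.
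\end{abstract}

\subjclass[2020]{Primary: 46L53. Secondary: 60F05.}
\keywords{Non-commutative probability, V-monotone independence, Lindeberg condition, Berry--Esseen theorem}

\maketitle

\section{Introduction}
Each notion of non-commutative independence has its own central limit theorem, and one may ask for its weakest hypotheses and for the speed of convergence. For free independence the Berry--Esseen estimate has the classical form (see~\cite{CG,MS1}). The Boolean case was studied in~\cite{AS,MS2}. Muraki's monotone central limit theorem~\cite{Mu} was extended to unbounded variables by Wang~\cite{Wa}. Arizmendi, Salazar and Wang~\cite{ASW} obtained for it the rate $N^{-1/8}$ in the Kolmogorov distance under a finite fourth moment, and the sharp rate $N^{-1/4}$ under a finite sixth moment (see also~\cite{ABT} for operator-valued estimates).

V-monotone independence was introduced by Dacko~\cite{D1}. He proved that the moments of normalized sums of bounded, identically distributed variables converge to those of a measure $\gamma$, the standard V-monotone Gaussian distribution. Later he found the support and the density of $\gamma$~\cite{D2} and, with Oussi, a Poisson-type limit theorem~\cite{DO}. General limit theorems are known for iterates of a fixed tree convolution~\cite{JL,DJW} and for independences given by digraphs~\cite{JOW}. The V-monotone convolution is not of either form, since the product is not associative and the V-shape of a word is a condition on triples of consecutive letters. To our knowledge, neither a central limit theorem for unbounded or non-identically distributed V-monotone variables nor a rate in the Kolmogorov distance has been obtained.

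We settle both questions. For centered variables with finite variances, the Kolmogorov distance from the normalized sum to $\gamma$ is at most a constant times the fourth root of the Lyapunov ratio (Theorem~\ref{thm:general}), and this exponent is the best possible (Theorem~\ref{thm:lowgeneral}). We also prove the Lindeberg--Feller theorem (Theorem~\ref{thm:LF}). For $N$ identically distributed variables with a finite absolute moment of order $p$ and third moment $m_3$, we obtain the following rates (Corollary~\ref{cor:moments}).
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $2<p\le 7/2$ & $7/2\le p<5$ & $p\ge5$\\ \hline
in general & $N^{-(p-2)/6}$ & $N^{-1/4}$ & $N^{-1/4}$\\ \hline
if $m_3=0$ & $N^{-(p-2)/6}$ & $N^{-(p-2)/6}$ & $(N^{-1}\log N)^{1/2}$\\ \hline
\end{tabular}
\end{center}
No entry can be improved (Theorem~\ref{thm:low}). In particular, a third moment gives only $N^{-1/6}$. The monotone case is different: there our argument gives $N^{-1/4}$ for every $p>3$ (Proposition~\ref{prop:mon}), which weakens the sixth moment assumption of~\cite{ASW}.

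We compare a recursion for the Cauchy transform of the sum with the differential equation of~\cite{D1} in the hyperbolic metric, and then use Pleijel's inequality~\cite{Pl}. The lower bounds rely on the implicit solution of that equation, found in~\cite{D1}. Two further ideas come from the monotone case~\cite{Wa,ASW}: following the square of the reciprocal Cauchy transform, and the observation that a third moment moves the edge of the support.

\section{Analytic definitions and notions}
We write $z=x+iy$ for points of the upper half-plane $\Cp$, and we put $\ell(y)=\log(e+1/y)$. The letters $C,c$ denote positive constants, which are absolute except in Section~\ref{sec:opt}. For a finite measure $\mu$ on $\R$ let $G_\mu(z)=\int(z-t)^{-1}d\mu(t)$. For probability measures we also set $F_\mu=1/G_\mu$, $K_\mu(z)=z-F_\mu(z)$,
\[
m_n(\mu)=\int t^n\,d\mu,\quad \beta_p(\mu)=\int|t|^p\,d\mu,\quad
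\Delta(\mu,\nu)=\sup_{x\in\R}\big|(\mu-\nu)((-\infty,x])\big|.
\]
By~\cite{Ma}, a holomorphic map $F\colon\Cp\to\Cp$ with $F(iy)/(iy)\to1$ as $y\to\infty$ equals $F_\mu$ for a unique probability measure $\mu$. Moreover, the equation $K_\mu=G_\rho$ is a bijection between centered probability measures $\mu$ of variance $h$ and positive measures $\rho$ of mass $h$.

\begin{lemma}\label{lem:mom}
Let $\mu$ be centered with variance $h\le1$, and let $K_\mu=G_\rho$.
\begin{itemize}
\item[(i)] The numbers $\int t^2\min(1,|t|)\,d\mu$ and $h^{3/2}+\int\min(1,|t|)\,d\rho$ are comparable up to absolute constants.
\item[(ii)] Let $h=1$ and $2<p\le6$. Then $\int|t|^{p-2}d\rho\le C\beta_p(\mu)$, and $\beta_p(\mu)$ is finite if this integral is. Also $m_1(\rho)=m_3(\mu)$ if $\beta_3(\mu)<\infty$, and $m_2(\rho)=m_4(\mu)-1$ if $\beta_4(\mu)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be multiplication by $t$ on $L^2(\mu)$, let $\xi=1$, $\eta=X\xi$, and
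\[
B=X-\langle\cdot,\xi\rangle\eta-\langle\cdot,\eta\rangle\xi .
\]
Then $B$ is self-adjoint, $B\xi=0$ and $\|B-X\|=\sqrt h$. The Schur complement formula for the decomposition $\mathbb C\xi\oplus\xi^\perp$ gives $K_\mu(z)=\langle(z-B)^{-1}\eta,\eta\rangle$, so $\rho$ is the spectral measure of $B$ at $\eta$. As quadratic forms, $B^2\le2X^2+2h$ and $X^2\le 2B^2+2h$. Hence
\begin{equation}\label{eq:loewner}
f(B^2)\le f(2X^2+2h),\qquad f(X^2)\le f(2B^2+2h)
\end{equation}
for the operator monotone functions $f(s)=\sqrt s/(1+\sqrt s)$ and $f(s)=s^\alpha$, $0<\alpha\le1$.

Evaluate~\eqref{eq:loewner} at $\eta$ with the first function. This gives (i), because $h^{3/2}\le C\int t^2\min(1,|t|)\,d\mu$, as one sees by splitting the variance at $|t|=1$ and using Jensen's inequality. With $\alpha=(p-2)/2$ we get (ii) for $p\le4$. For $p>4$ we take $\alpha=(p-4)/2$ and evaluate the two inequalities at $B\eta=t^2-1$ and at $X\eta=B\eta+\xi$, respectively. The formula for $B\eta$ also gives the two moments of $\rho$.
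\end{proof}

The first part of the next lemma is a form of Pleijel's inequality~\cite{Pl}.

\begin{lemma}\label{lem:pleijel}
Let $\mu,\nu$ be probability measures, $\eta>0$, and $J=(-\infty,x]$ or $J=(-\infty,x)$. Then
\[
|\mu(J)-\nu(J)|\le\frac1\pi\int_\eta^\infty|G_\mu-G_\nu|(x+iy)\,dy+2\eta\,(|G_\mu|+|G_\nu|)(x+i\eta).
\]
Conversely, $|G_\mu(z)-G_\nu(z)|\le\pi\Delta(\mu,\nu)/y$.
\end{lemma}

\begin{proof}
With either convention $\operatorname{sgn}0=\pm1$ we have
\[
\Big|\frac\pi2\operatorname{sgn}s-\arctan s-\frac s{1+s^2}\Big|=\int_{|s|}^\infty\frac{2\,dr}{(1+r^2)^2}\le\frac\pi{1+s^2}.
\]
Putting $s=(x-t)/\eta$ and integrating against $d\mu(t)$, we get
\[
\Big|\mu(J)-\frac12-\frac1\pi\int_\eta^\infty\re G_\mu(x+iy)\,dy\Big|\le2\eta|G_\mu(x+i\eta)|,
\]
which proves the first claim. The second follows by integration by parts.
\end{proof}

Let $d$ be the hyperbolic distance on $\Cp$, with length element $|dw|/\im w$. The map $w\mapsto-1/w$ is an isometry, and
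\begin{equation}\label{eq:hyp}
d(w,w')\le\frac{|w-w'|}{\min(\im w,\im w')},\qquad |w-w'|\le(e^{d(w,w')}-1)\im w .
\end{equation}
If $d(w,w')\le A$, then $\im w/\im w'$ and $|w-t|/|w'-t|$, $t\in\R$, lie in $[e^{-A},e^A]$. We refer to this fact as \emph{comparability}. By the Schwarz--Pick lemma, every holomorphic $f\colon(\Cp)^n\to\Cp$ satisfies $d(f(\zeta),f(\zeta'))\le\max_jd(\zeta_j,\zeta'_j)$. We will also use the elementary inequality
\begin{equation}\label{eq:sine}
\frac{|t|}{|w-t|}\le\frac{\min(|t|,|w|)}{\im w},\qquad t\in\R,\ w\in\Cp .
\end{equation}

\section{V-monotone convolution}
From now on $\mu_1,\dots,\mu_N$ are centered probability measures with variances $h_j>0$, where $h_1+\dots+h_N=1$. We write $F_j=F_{\mu_j}$ and $K_j=K_{\mu_j}=h_jG_{\sigma_j}$, so that $\sigma_j$ is a probability measure.

\begin{definition}\label{def:conv}
For $z\in\Cp$ put $U_N=z$, $Q_0=0$ and, for $1\le j\le N$,
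\begin{equation}\label{eq:rec}
U_{j-1}=F_j(U_j),\qquad V_j=U_j+Q_{j-1},\qquad Q_j=Q_{j-1}-K_j(V_j).
\end{equation}
The \emph{V-monotone convolution} of $\mu_1,\dots,\mu_N$ is the probability measure $\nu$ with $F_\nu(z)=z+Q_N$.
\end{definition}

By induction $\im U_j\ge y$, $\im Q_j\ge0$ and $|Q_j|\le1/y$, so $\nu$ exists. Weak convergence of probability measures is equivalent to locally uniform convergence of their $F$-transforms, so $\nu$ depends weakly continuously on the $\mu_j$. The next proposition thus shows that Definition~\ref{def:conv} is the only continuous extension of the bounded case. The recursion is an instance of the fixed point equations for tree convolutions~\cite{JL,DJW}, but we derive it directly.

\begin{proposition}
If $a_1,\dots,a_N$ are V-monotonically independent self-adjoint elements of a $C^*$-probability space $(\mathcal A,\varphi)$ with distributions $\mu_1,\dots,\mu_N$, then $a_1+\dots+a_N$ has distribution $\nu$.
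\end{proposition}

\begin{proof}
By~\cite[Corollary~3.16]{D1}, $\varphi((a_1+\dots+a_N)^n)$ is a sum over non-crossing partitions of $\{1,\dots,n\}$ with blocks labeled by $1,\dots,N$, such that along each chain of nested blocks the labels first strictly decrease and then strictly increase (either part may be empty). A block with $l$ legs and label $j$ has weight $\kappa^*_l(a_j,\dots,a_j)$. By~\cite[Proposition~3.8]{D1} and the proof of Lemma~\ref{lem:mom}, this is the coefficient of $w^{1-l}$ in $K_j(w)$.

Call a block descending if the labels decrease all the way from its outermost block to it, and ascending otherwise. The blocks immediately inside an ascending block with label $j$ are ascending with labels $k>j$. Inside a descending block there may also be descending blocks with labels $k<j$. Give each leg the additional weight $1/z$. Let $z/U_j$ and $z/V_j$ be the generating series for the fillings of one gap of an ascending and a descending block with label $j$, respectively. A block with $l$ legs has $l-1$ gaps, so together with its contents it contributes $K_j(U_j)/z$ or $K_j(V_j)/z$. A filling is a sequence of such blocks, and summing geometric series gives
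\begin{equation}\label{eq:sums}
U_j=z-\sum_{k>j}K_k(U_k),\qquad V_j=z-\sum_{k>j}K_k(U_k)-\sum_{k<j}K_k(V_k).
\end{equation}
All outermost blocks are descending, so the $F$-transform of the sum is $z-\sum_kK_k(V_k)$ for large $|z|$. This is equivalent to Definition~\ref{def:conv}.
\end{proof}

\section{Limit trajectories}
Define $a,x_0>0$ by $x_0^2=a^2+2$ and $x_0=ae^{\sqrt3\pi/9}$, so that $x_0\approx1.69$. The measure $\gamma$ is symmetric, $m_2(\gamma)=1$, $m_4(\gamma)=2$, and its support is $[-x_0,x_0]$ (see~\cite{D1,D2}).

\begin{definition}
For $z\in\Cp$ and $r\in[0,1]$, let $u(r)$ be the square root of $z^2-2+2r$ lying in $\Cp$. Let $q$ solve $q'=-1/(u+q)$, $q(0)=0$, and put $v=u+q$.
\end{definition}

We have $u'=1/u$ and $u(1)=z$, so $\im u$ decreases to $y$. Since $\im q$ increases, $\im v\ge y$. Thus $q$ exists on $[0,1]$ and is holomorphic in $z$.

\begin{proposition}
We have $F_\gamma(z)=v(1)$.
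\end{proposition}

\begin{proof}
By~\cite[Theorems~6.13 and~7.5, Proposition~7.6]{D1}, $zG_\gamma(z)=f(z^{-2},1)$ for large $|z|$, where $f$ is a power series in its first variable which satisfies
\[
f(\zeta,r)\Big(\sqrt{1-2\zeta+2\zeta r}-\zeta\int_0^rf(\zeta,s)\,ds\Big)=1 .
\]
So $\tilde v(r)=z/f(z^{-2},r)$ satisfies $\tilde v(r)=u(r)-\int_0^rds/\tilde v(s)$, and $\tilde v=v$ by uniqueness. Analytic continuation finishes the proof.
\end{proof}

In the rest of this section $0\le x\le3$, $m=y\max(x,y)$, and $w$ is either of the functions $u,v$.

\begin{lemma}\label{lem:traj}
The point $q(r)$ lies in the closed second quadrant, and
\begin{gather*}
0\le\re w\le x,\qquad y\le\im w\le y+2\sqrt2,\qquad \re w\,\im w\ge xy,\\
\int_0^1\frac{dr}{|w|}\le C,\qquad\int_0^1\frac{dr}{|w|^2}\le C\ell(y).
\end{gather*}
In particular $|w|^2\ge|w|\im w\ge m$. If $y\le1$, then $|q(r)|\ge cr$.
\end{lemma}

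\begin{proof}
As $\re u\,\im u=xy$, the function $\re u$ is non-negative and increases to $x$. The linear equation $(\re v)'=\re u/|u|^2-\re v/|v|^2$ gives $\re v\ge0$. Therefore $q'$ and $q$ lie in the closed second quadrant, $\re v\le\re u$, and
\begin{equation}\label{eq:length}
\int_0^r\frac{ds}{|v(s)|}\le-\re q(r)+\im q(r).
\end{equation}
The derivatives of $(\im u)^2$ and $(\im q)^2$ have modulus at most $2$, so $\im u\le y+\sqrt2$ and $\im q\le\sqrt2$. Now~\eqref{eq:length} gives the bound for $\int dr/|v|$ and the lower bound for $|q|$. Similarly $\int dr/|u|\le x+\sqrt2$. Next,
\begin{equation}\label{eq:vsq}
(v^2)'=2q/u
\end{equation}
has non-negative imaginary part, so $\im(v^2)\ge\im(u(0)^2)=2xy$. Finally, $|u|^{-2}=-(\log\im u)'$ and $|v|^{-2}\le(\log(y+\im q))'$.
\end{proof}

\begin{lemma}\label{lem:bulk}
There is $x_1\in(\sqrt2,x_0)$ such that $\im F_\gamma(z)\ge c$ for $0\le x\le x_1$ and all $y>0$.
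\end{lemma}

\begin{proof}
Otherwise there is a sequence of points $z$ along which $x$ converges to a point of $[0,\sqrt2]$ and $\im F_\gamma(z)=y+\im q(1)\to0$. Since
\[
\im q(1)=\int_0^1\frac{\im v}{|v|^2}\,dr\ge c\int_0^1\im u\,dr ,
\]
the limit of $x$ must be $\sqrt2$. Then $u(r)\to\sqrt{2r}$ and $\im v(r)\to0$, so $\limsup|v(r)|\le\sqrt{2r}$. By~\eqref{eq:length} and Fatou's lemma, $\liminf(-\re q(r))\ge\sqrt{2r}$. As $\re v=\re u+\re q\ge0$, we conclude that $v(r)\to0$ for every $r$. This contradicts $\int dr/|v|\le C$.
\end{proof}

We fix such an $x_1$ and put $c_0=\frac14\sqrt{x_1^2-2}$. Note that $c_0<a$.

\begin{lemma}\label{lem:edge}
Let $x_1\le x\le3$ and $y\le1$. Then $\im v\le C(y+\im q)$ and
\begin{gather}
\int_0^1\frac{dr}{|w||w-t|}\le C\ell(y)\qquad(|t|\le c_0),\label{eq:small}\\
\int_0^1\frac{|t|\,dr}{|u-t|}\le C\ell(y),\qquad\int_0^1\frac{|t|\,dr}{|v-t|}\le\frac C{\sqrt y}\qquad(t\in\R).\label{eq:large}
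\end{gather}
\end{lemma}

\begin{proof}
The derivative of $(\re u)^2$ is at most $2$, so $\re u\ge4c_0$. Hence $\im u\le Cy$, which gives the first claim, and $\arg u\le\pi/2-c$. By considering the cases $|t|\le2|w|$ and $|t|>2|w|$ we get
\[
\frac1{|w||w-t|}\le\frac1{|w|^2}+\frac3{|w^2-t^2|},\qquad\frac{|t|}{|w-t|}\le2+\frac{6|w|^2}{|w^2-t^2|}.
\]
It is therefore enough to estimate $\int dr/|w^2-t^2|$. For $w=u$ this is at most $C\ell(y)$ for all $t$, since $u^2=z^2-2+2r$.

By~\eqref{eq:vsq}, the argument of $(v^2)'$ lies in $[c,\pi]$. So there is a constant $\omega$ of modulus one such that $\phi=\re(\omega v^2)$ satisfies $\phi'\ge c|q|/|u|\ge cr$. With $\phi_0=\re(\omega t^2)$ we have $|v^2-t^2|\ge\frac12(|\phi-\phi_0|+y)$. The set $\{r:|\phi(r)-\phi_0|\le s\}$ has measure at most $C\sqrt s$, whence
\[
\int_0^1\frac{dr}{|v^2-t^2|}\le C\int_0^\infty\frac{\sqrt s\,ds}{(s+y)^2}\le\frac C{\sqrt y}.
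\]
Now let $|t|\le c_0$. Where $|v|>2c_0$, the integrand is bounded. Where $|v|\le2c_0$, we have $|q|\ge|u|/2$ and thus $\phi'\ge c$. Since $\phi$ is bounded and increasing, the integral is at most $C\ell(y)$.
\end{proof}

\section{Central limit theorem}
Put $r_j=h_1+\dots+h_j$ and $I_j=(r_{j-1},r_j]$. We measure the distance between the recursion and the limit trajectories by
\[
\Theta(z)=\max_{0\le i,j\le N}d\big(U_j+Q_i,\;u(r_j)+q(r_i)\big).
\]
In particular, $d(F_\nu(z),F_\gamma(z))\le\Theta(z)$. Fix a cutoff $b\ge0$ and let
\[
E_j(w)=\frac1{|w|}\Big|\int_{|t|\le b}t\,d\sigma_j\Big|+\int_{|t|\le b}\frac{t^2\,d\sigma_j}{|w||w-t|}+\int_{|t|>b}\frac{|t|\,d\sigma_j}{|w-t|}.
\]
Since $\frac t{w-t}=\frac tw+\frac{t^2}{w(w-t)}$, we have $|wG_{\sigma_j}(w)-1|\le E_j(w)$. Finally, let $R=\min(|u|,|v|)$ and
\[
\cE(r)=E_j(u(r))+E_j(v(r))+h_jR(r)^{-2}\qquad(r\in I_j).
\]

\begin{lemma}\label{lem:comp}
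Let $0\le x\le3$ and $\max_jh_j\le m=y\max(x,y)$. Then
\begin{equation}\label{eq:comp1}
\Theta(z)\le\frac Cy\int_0^1\frac{\cE}{R}\,dr .
\end{equation}
If in addition $x\ge x_1$ and $y\le1$, then
\begin{equation}\label{eq:comp2}
\Theta(z)\le\frac Cy\int_0^1\cE\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_j^*=u(r_j)$ and $v_j^*=u(r_j)+q(r_{j-1})$. By Lemma~\ref{lem:traj}, the paths $u$, $v$ and $u+q(r_{j-1})$ have hyperbolic speeds at most $1/m$, $2/m$ and $1/m$. Hence $d(w_j^*,w(r))\le3$ for $r\in I_j$ and $w\in\{u,v\}$. By comparability, $|w_j^*-w(r)|\le Ch_j/R(r)$ and $E_j(w_j^*)\le CE_j(w(r))$. Therefore
\begin{equation}\label{eq:local}
\Big|\frac1{w(r)}-G_{\sigma_j}(w_j^*)\Big|\le\frac{C\cE(r)}{|w(r)|}\qquad(r\in I_j).
\end{equation}

\textbf{Step 1.} We have
\[
F_j(u(r_j))-u(r_{j-1})=\int_{I_j}\Big(\frac1{u(r)}-G_{\sigma_j}(u_j^*)\Big)dr,
\]
and both points on the left have imaginary part at least $\im u(r_j)$. Since $F_j$ does not increase $d$, it follows from~\eqref{eq:hyp}, \eqref{eq:local} and induction that
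\[
\max_jd(U_j,u(r_j))\le\Theta_1:=C\sum_j\int_{I_j}\frac{\cE\,dr}{|u|\im u(r_j)}.
\]

\textbf{Step 2.} The maps $T_j(\zeta)=\zeta-K_j(u(r_j)+\zeta)$ send the half-plane $\Pi=\{\im\zeta>-y\}$ into itself. Put $\tilde Q_0=0$ and $\tilde Q_j=T_j(\tilde Q_{j-1})$. We have
\[
T_j(q(r_{j-1}))-q(r_j)=\int_{I_j}\Big(\frac1{v(r)}-G_{\sigma_j}(v_j^*)\Big)dr,
\]
and both points on the left have imaginary part at least $\im q(r_{j-1})$. As in Step~1, the hyperbolic distance in $\Pi$ between $\tilde Q_i$ and $q(r_i)$ is at most
\[
\Theta_2:=C\sum_j\int_{I_j}\frac{\cE\,dr}{|v|\,(y+\im q(r_{j-1}))}.
\]
Translation by $u(r_j)$ maps $\Pi$ into $\Cp$, so $d(u(r_j)+\tilde Q_i,u(r_j)+q(r_i))\le\Theta_2$.

\textbf{Step 3.} Regard $U_0,\dots,U_N$ as independent variables in the last two equations of~\eqref{eq:rec}. Then $U_j+Q_i$ is a holomorphic map $(\Cp)^{N+1}\to\Cp$, and its value at $(u(r_0),\dots,u(r_N))$ is $u(r_j)+\tilde Q_i$. The Schwarz--Pick lemma gives $\Theta\le\Theta_1+\Theta_2$.

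The denominators in $\Theta_1$ and $\Theta_2$ are at least $Ry$, which proves~\eqref{eq:comp1}. If $x\ge x_1$ and $y\le1$, then by Lemma~\ref{lem:edge} and comparability they are at least $c|u|\im u$ and $c|v|\im v$, hence at least $cy$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $0<\delta\le1$. Suppose that the family $(\mu_j)$ and its reflection in the origin both satisfy, with absolute constants,
\begin{align}
\Theta(z)&\le C\delta^2/y^2&&(0\le x\le3,\ y\ge\delta),\label{eq:A}\\
\Theta(z)&\le C\delta^2/y&&(x_1\le x\le3,\ \delta^2\le y\le1).\label{eq:B}
\end{align}
Then $\Delta(\nu,\gamma)\le C\delta$.
\end{lemma}

\begin{proof}
In both regions $\Theta\le C$, so $|G_\nu-G_\gamma|\le C\Theta|G_\gamma|$ by~\eqref{eq:hyp}. For $0\le x\le x_1$ we have $|G_\gamma|\le C$ by Lemma~\ref{lem:bulk}, and Lemma~\ref{lem:pleijel} with $\eta=\delta$ bounds $|\nu(J)-\gamma(J)|$ by $C\delta$. For $x_1\le x\le3$ we have $|G_\gamma|=1/|v(1)|\le y^{-1/2}$, and $\eta=\delta^2$ gives the bound
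\[
C\int_{\delta^2}^1\frac{\delta^2\,dy}{y^{3/2}}+C\int_1^\infty\frac{\delta^2\,dy}{y^2}+C\delta\le C\delta .
\]
The case $x>3$ follows from $x=3$, since $\gamma([3,\infty))=0$. The case $x<0$ follows by reflection.
\end{proof}

We now come to the main results. The first one needs only finite variances.

\begin{theorem}\label{thm:general}
Let $L=\sum_j\int t^2\min(1,|t|)\,d\mu_j(t)$. Then $\Delta(\nu,\gamma)\le CL^{1/4}$. In particular, for $2<p\le3$,
\[
\Delta(\nu,\gamma)\le C\Big(\sum_{j=1}^N\beta_p(\mu_j)\Big)^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $\delta^4=\sum_j\big(h_j^{3/2}+h_j\int\min(1,|t|)\,d\sigma_j\big)$. By Lemma~\ref{lem:mom} we have $\delta^4\le CL$, and we may assume that $\delta\le1$. In the regions of~\eqref{eq:A} and~\eqref{eq:B} we have $h_j\le\delta^2\le m$, so Lemma~\ref{lem:comp} applies. Take $b=0$. By~\eqref{eq:sine} and Lemma~\ref{lem:traj},
\[
E_j(w(r))\le\frac C{\min(y,1)}\int\min(1,|t|)\,d\sigma_j,\qquad
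\sum_j\int_{I_j}\frac{h_j\,dr}{R^2}\le\sum_j\frac{h_j^2}{m}\le\frac{\delta^4}{\sqrt m}\le\frac{\delta^4}y .
\]
Therefore
\begin{equation}\label{eq:genE}
\int_0^1\cE\,dr\le\frac{C\delta^4}{\min(y,1)}.
\end{equation}
Since $R\ge y$, \eqref{eq:comp1} gives~\eqref{eq:A}, and~\eqref{eq:comp2} gives~\eqref{eq:B}. Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\begin{theorem}\label{thm:LF}
Consider a triangular array of centered measures whose variances sum to one in each row, and let $\nu$ be the V-monotone convolution of a row. The following are equivalent:
\begin{itemize}
\item[(i)] $\sum_j\int_{|t|>\varepsilon}t^2\,d\mu_j\to0$ for every $\varepsilon>0$;
\item[(ii)] $\max_jh_j\to0$ and $\nu\to\gamma$ weakly.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) is equivalent to $L\to0$, so it implies (ii) by Theorem~\ref{thm:general} and Lemma~\ref{lem:mom}.

Assume (ii), and let $\rho=\sum_jh_j\sigma_j$ and $z=iy$ with $y\ge1$. On $\{\im w\ge y\}$ we have $|K_j|\le h_j/y$, $|K_j'|\le h_j/y^2$ and $|K_j''|\le2h_j/y^3$. So~\eqref{eq:sums} first shows that $U_j$ and $V_j$ are within $1/y$ of $z$, and then that $z-V_j=G_\rho(z)+O(h_j/y+y^{-3})$. Expanding $K_j(V_j)$ at $z$ and summing, we obtain
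\[
z-F_\nu(z)=G_\rho(z)-G_\rho(z)G'_\rho(z)+O(y^{-3}\max\nolimits_jh_j+y^{-5}).
\]
Let $\rho_\infty$ be a vague limit point of the measures $\rho$, and let $G=G_{\rho_\infty}$. Then
\[
G(z)-G(z)G'(z)=z-F_\gamma(z)+O(y^{-5})=z^{-1}+z^{-3}+O(y^{-5}).
\]
Letting $y\to\infty$, we see that $\rho_\infty$ has mass one. Hence $-GG'=(1+o(1))z^{-3}$ and $G(z)=z^{-1}+o(y^{-3})$. This gives
\[
\int\frac{y^2t^2}{y^2+t^2}\,d\rho_\infty=y^2(1+y\im G(iy))\to0,
\]
so $\rho_\infty=\delta_0$. Thus $\rho\to\delta_0$ weakly, and $L\to0$ by Lemma~\ref{lem:mom}.
\end{proof}

We turn to identically distributed variables. Let $\mu$ be centered with variance one, and let $K_\mu=G_\sigma$. Let $\nu_N$ be the V-monotone convolution of $N$ copies of the image of $\mu$ under $s\mapsto s/\sqrt N$. Here $h_j=1/N$, and each $\sigma_j$ is the image $\sigma^{(N)}$ of $\sigma$ under the same map. Put
\[
\tau=\int_{|t|\le c_0}t\,d\sigma^{(N)},\qquad\lambda=\frac1N+\int_{|t|\le c_0}t^2\,d\sigma^{(N)},\qquad\vartheta=\sigma^{(N)}(\{|t|>c_0\}).
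\]

\begin{theorem}\label{thm:iid}
We have $\Delta(\nu_N,\gamma)\le C\big(|\tau|^{1/2}+(\lambda\ell(\lambda))^{1/2}+\vartheta^{1/3}\big)$.
\end{theorem}

\begin{proof}
Let $\delta$ be the sum in parentheses. We may assume that $\delta\le1$. In the regions of~\eqref{eq:A} and~\eqref{eq:B} we have $1/N\le\lambda\le\delta^2\le m$ and $\lambda\ell(y)\le\delta^2$. Take $b=c_0$. By~\eqref{eq:sine},
\[
\frac{\cE}R\le C\Big(\frac{|\tau|}{R^2}+\frac\lambda{R^2y}+\frac\vartheta{R\min(y,1)}\Big).
\]
We integrate, using Lemma~\ref{lem:traj} if $y\le1$ and $R\ge y$ if $y\ge1$. Then~\eqref{eq:comp1} gives $\Theta\le C(|\tau|+\lambda\ell(y)+\vartheta)/y^2$, and~\eqref{eq:A} follows. For $x_1\le x\le3$ and $1/N\le y\le1$, \eqref{eq:comp2} and Lemmas~\ref{lem:traj} and~\ref{lem:edge} give
\begin{equation}\label{eq:iidedge}
\Theta(z)\le\frac Cy\Big(|\tau|+\lambda\ell(y)+\frac\vartheta{\sqrt y}\Big),
\end{equation}
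and~\eqref{eq:B} follows. It remains to apply Lemma~\ref{lem:smooth}.
\end{proof}

\begin{corollary}\label{cor:moments}
Let $L_p=\beta_p(\mu)N^{-(p-2)/2}<\infty$ and $m_n=m_n(\mu)$. Then
\[
\Delta(\nu_N,\gamma)\le
\begin{cases}
CL_p^{1/3}&\text{if }2<p\le3,\\
C_p\big(L_p^{1/3}+|m_3|^{1/2}N^{-1/4}\big)&\text{if }3<p<5,\\
C\big(L_5^{1/3}+|m_3|^{1/2}N^{-1/4}+(m_4N^{-1}\log(e+N))^{1/2}\big)&\text{if }p=5,
\end{cases}
\]
where $C_p$ depends only on $p$.
\end{corollary}

\begin{proof}
We may assume that $L_p\le1$. Let $k=p-2$. Lemma~\ref{lem:mom} gives $\int|t|^kd\sigma^{(N)}\le CL_p$, and $1/N\le L_p^{2/k}$ because $\beta_p(\mu)\ge1$. Consequently
\[
\vartheta\le CL_p,\qquad\lambda\le CL_p^{\min(1,2/k)}.
\]
Moreover, $|\tau|\le CL_p$ if $k\le1$, and $|\tau-m_3N^{-1/2}|\le CL_p$ if $k\ge1$. If $k<3$, then $\min(1,2/k)>2/3$, so $\lambda\ell(\lambda)\le C_pL_p^{2/3}$, with an absolute constant when $k\le1$. If $k=3$, we use $1/N\le\lambda\le m_4/N$.
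\end{proof}

The first equation in~\eqref{eq:rec} alone describes the monotone convolution $\nu^{\triangleright}$ of $\mu_1,\dots,\mu_N$, whose $F$-transform is $U_0$. The $F$-transform of the standard arcsine law $\gamma^{\triangleright}$ is $u(0)$.

\begin{proposition}\label{prop:mon}
We have $\Delta(\nu^{\triangleright},\gamma^{\triangleright})\le CL^{1/4}$. In the identically distributed case,
\[
\Delta(\nu^{\triangleright},\gamma^{\triangleright})\le C\big(|\tau|+(\lambda+\vartheta)\,\ell(\lambda+\vartheta)\big)^{1/2},
\]
which is $O(N^{-1/4})$ if $\beta_p(\mu)<\infty$ for some $p>3$.
\end{proposition}

\begin{proof}
Only Step~1 of Lemma~\ref{lem:comp} is needed, with $R=|u|$ and without the term $E_j(v)$. We can replace $x_1$ by $1$. Indeed, $\im u(0)\ge1$ for $0\le x\le1$, while $|u|\im u\ge y$ and the estimates for $u$ in~\eqref{eq:small} and~\eqref{eq:large} hold for $1\le x\le3$. Thus~\eqref{eq:iidedge} holds with $\vartheta\ell(y)$ in place of $\vartheta/\sqrt y$. The proofs of Theorems~\ref{thm:general} and~\ref{thm:iid} now apply, the latter with $\delta^2=|\tau|+(\lambda+\vartheta)\ell(\lambda+\vartheta)$. The last claim follows from the bounds on $\tau,\lambda,\vartheta$ in the proof of Corollary~\ref{cor:moments}.
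\end{proof}

\section{Optimality of the rates}\label{sec:opt}
The lower bounds come from the edge $x_0$ of the support. In this section constants may depend on the example under consideration. Following~\cite{D1}, let
\[
T(s)=\int_s^1\frac{\xi\,d\xi}{\xi^2-\xi+1}\qquad(|\im s|<\sqrt3/2),
\]
so that $T(0)=\sqrt3\pi/9$. Put
\[
H(u,v)=u^2e^{-2T(v/u)},\qquad g(u,v)=\frac{H(u,v)}{u^2-uv+v^2}.
\]
Then $H(u,u)=u^2$, $\partial_uH=2(u-v)g$ and $\partial_vH=2vg$. Hence $H$ is constant along solutions of $u'=1/u$, $v'=1/u-1/v$.

For $z=x_0$ this system has the real solution $u_*(r)=\sqrt{a^2+2r}$ and $v_*(r)\in[0,u_*(r)]$, given by $H(u_*,v_*)=a^2$. It satisfies $v_*>0$ on $[0,1)$, and
\begin{equation}\label{eq:ends}
v_*(r)=a+O(r^2)\quad(r\to0),\qquad v_*(r)^2\sim2(1-r)\quad(r\to1),
\end{equation}
because $(v_*^2)'=2(v_*/u_*-1)$ and $v_*(1)=0$. The functions $H$ and $g$ are holomorphic near the compact curve $(u_*,v_*)$. The continuous function $g_*=g(u_*,v_*)$ takes values in $(0,1]$, since $e^{-2T(s)}/(s^2-s+1)$ has logarithmic derivative $1/(s^2-s+1)>0$ and equals $1$ at $s=1$.

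We also define
\[
D_j(w)=F_j(w)^2-w^2+2h_j=-2h_j\int\frac{t\,d\sigma_j(t)}{w-t}+K_j(w)^2 .
\]

\begin{lemma}\label{lem:low}
Consider a sequence of families $(\mu_j)$ and points $z=x_0+iy$ such that $y\to0$, $\max_jh_j\le y$ and $\Theta(z)=O(1)$. Let $g_j=g(U_j,V_j)$. Then, uniformly in $j$ and $r\in I_j$,
\begin{equation}\label{eq:close}
\begin{gathered}
U_j=u_*(r)+O(y),\qquad V_j=v_*(r)+O(y/|v(r)|),\\
V_j^2=v_*(r)^2+O(y),\qquad g_j=g_*(r)+O(\sqrt y).
\end{gathered}
\end{equation}
Moreover, $\Delta(\nu,\gamma)\ge c|\cD|/\sqrt y$ for a number $\cD$ which satisfies
\begin{equation}\label{eq:D}
\begin{split}
\cD={}&\sum_j\big[(1-g_j)D_j(U_j)+g_jD_j(V_j)\big]\\
&+O\Big(\sum_j\big(|K_j(U_j)|^2+|V_j||K_j(V_j)|^2\big)\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Clearly $u=u_*+O(y)$. As $\re v\ge0$, we have $|v+v_*|\ge\max(|v|,v_*)$. So~\eqref{eq:vsq} gives
\[
|(v^2-v_*^2)'|\le C|v-v_*|+Cy\le C|v^2-v_*^2|/v_*+Cy .
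\]
Since $1/v_*$ is integrable, Gronwall's lemma yields $v^2=v_*^2+O(y)$. Hence $\im v\le|v-v_*|\le Cy/|v|\le C\sqrt y$.

Let $W_j=U_j+Q_j$. For $r\in I_j$, the points $U_{j-1},U_j$ are at bounded hyperbolic distance from $u(r)$, and $W_{j-1},V_j,W_j$ are at bounded hyperbolic distance from $v(r)$. Now~\eqref{eq:hyp} gives~\eqref{eq:close}. It also shows that all the segments used below lie within $O(\sqrt y)$ of the real curve.

Put $\cD=H(z,F_\nu(z))-H(z,F_\gamma(z))$. At $z$ both $F_\gamma$ and $F_\nu$ are $O(\sqrt y)$. From $\partial_vH=2vg$ and Lemma~\ref{lem:pleijel} we get
\[
|\cD|\le C\sqrt y\,|F_\nu-F_\gamma|\le Cy^{3/2}|G_\nu-G_\gamma|\le C\sqrt y\,\Delta(\nu,\gamma).
\]
To compute $\cD$, let $A_j=K_j(U_j)$. Then $(U_j,V_j)=(U_{j-1},W_{j-1})+(A_j,A_j)$ and $\partial_uH+\partial_vH=2ug$, so
\begin{align*}
H(U_j,V_j)-H(U_{j-1},W_{j-1})&=2g_jU_jA_j+O(|A_j|^2)\\
&=g_j\big(2h_j-D_j(U_j)\big)+O(|A_j|^2).
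\end{align*}
Next, $W_j=F_j(V_j)$ and $|W_j|\le C|V_j|$, so
\begin{align*}
H(U_j,W_j)-H(U_j,V_j)&=\int_{V_j}^{W_j}2w\,g(U_j,w)\,dw\\
&=g_j\big(D_j(V_j)-2h_j\big)+O(|V_j||K_j(V_j)|^2).
\end{align*}
Finally, $H(U_0,W_0)=U_0^2=z^2-2+\sum_jD_j(U_j)$, while $H(z,F_\gamma(z))=u(0)^2=z^2-2$. Summing these identities proves~\eqref{eq:D}.
\end{proof}

\begin{theorem}\label{thm:lowgeneral}
Let $2<p\le3$. For all small $\varepsilon>0$ there is a family $(\mu_j)$ with $\sum_j\beta_p(\mu_j)\le3\varepsilon$ and $\Delta(\nu,\gamma)\ge c\varepsilon^{1/4}$.
\end{theorem}

\begin{proof}
Let $K_1(w)=\varepsilon/(w-a)$ and $K_j(w)=h/w$ for $2\le j\le N$, where $h=(1-\varepsilon)/(N-1)$. Choose $N$ so large that $h^{(p-2)/2}\le\varepsilon$, and hence $h\le\varepsilon^2$. The measure $\mu_1$ is supported in $[-2,2]$, and the other $\mu_j$ are supported on $\{\pm\sqrt h\}$. Therefore $\sum_j\beta_p(\mu_j)\le3\varepsilon$.

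Take $y=\sqrt\varepsilon$. By~\eqref{eq:comp2} and~\eqref{eq:genE}, $\Theta(x_0+iy)=O(1)$. We have $V_1=U_1$ and $|K_1(U_1)|\le\sqrt\varepsilon$, while $D_j(w)=h^2/w^2$ for $j\ge2$. Thus~\eqref{eq:D} gives
\[
\cD=-\frac{2a\varepsilon}{U_1-a}+O(\varepsilon).
\]
By~\eqref{eq:close}, $U_1-a=O(y)$. So $|\cD|\ge c\sqrt\varepsilon$, and Lemma~\ref{lem:low} applies.
\end{proof}

\begin{theorem}\label{thm:low}
Let $\mu$ denote a centered probability measure with variance one.
\begin{itemize}
\item[(i)] If $\beta_{7/2}(\mu)<\infty$ and $m_3(\mu)\ne0$, then $\Delta(\nu_N,\gamma)\asymp N^{-1/4}$.
\item[(ii)] If $\beta_5(\mu)<\infty$, $m_3(\mu)=0$ and $m_4(\mu)\ne3/2$, then
\[
\Delta(\nu_N,\gamma)\asymp(N^{-1}\log N)^{1/2}.
\]
\item[(iii)] For every $p\in(2,5)$ and every positive sequence $\alpha_N\to0$ there is a symmetric $\mu$ with $\beta_p(\mu)<\infty$ and
\[
\limsup_{N\to\infty}\frac{\Delta(\nu_N,\gamma)}{\alpha_NN^{-(p-2)/6}}=\infty .
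\]
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds are contained in Corollary~\ref{cor:moments}. In each case we will choose $y\to0$ such that
\begin{equation}\label{eq:choice}
|\tau|+\lambda\ell(y)+\vartheta/\sqrt y=O(y).
\end{equation}
Then $1/N\le\lambda=o(y)$, and Lemma~\ref{lem:low} applies by~\eqref{eq:iidedge}. At the points $w=U_j$ and $w=V_j$ we have $|w|\im w\ge cy$, and with $b=c_0$,
\[
E_j(w)\le\frac{|\tau|}{|w|}+\frac{\lambda}{|w|\im w}+\frac{\vartheta|w|}{\im w}=o(1).
\]
So $K_j(w)=(1+o(1))/(Nw)$ uniformly, and the remainder in~\eqref{eq:D} is $O(1/N)$. Write
\[
\langle f\rangle=\frac1N\sum_j\big[(1-g_j)f(U_j)+g_jf(V_j)\big].
\]
By comparability, the integral bounds of Lemmas~\ref{lem:traj} and~\ref{lem:edge} hold for these averages too. Hence
\begin{equation}\label{eq:split}
\cD=-2\tau\Big\langle\frac1w\Big\rangle+\cD_2-2\cD_3+o\Big(\frac{\ell(y)}N\Big),
\end{equation}
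where
\begin{align*}
\cD_2&=\frac1N\Big\langle\frac1{w^2}\Big\rangle-2\int_{|t|\le c_0}t^2\Big\langle\frac1{w(w-t)}\Big\rangle d\sigma^{(N)}=O(\lambda\ell(y)),\\
\cD_3&=\int_{|t|>c_0}\Big\langle\frac t{w-t}\Big\rangle d\sigma^{(N)}=O(\vartheta/\sqrt y).
\end{align*}
Note also that $v_*(r)^2\le C|V_j|^2$ for $r\in I_j$, by~\eqref{eq:close}.

\textbf{Case (i).} Take $y=N^{-1/2}$. As $\sigma$ has a finite moment of order $3/2$, we have $\tau\sim m_3y$, $\lambda=O(N^{-3/4})$ and $\vartheta=o(N^{-3/4})$. So~\eqref{eq:choice} holds and $\cD_2,\cD_3=o(y)$. By~\eqref{eq:close} and dominated convergence,
\[
\Big\langle\frac1w\Big\rangle\to\int_0^1\Big(\frac{1-g_*}{u_*}+\frac{g_*}{v_*}\Big)dr>0 .
\]
Therefore $|\cD|\ge cy$ and $\Delta(\nu_N,\gamma)\ge c\sqrt y$.

\textbf{Case (ii).} Take $y=N^{-1}\log N$. Now $\tau,\vartheta=O(N^{-3/2})$ and $\lambda=O(1/N)$. So~\eqref{eq:choice} holds and $\cD=\cD_2+o(y)$. In $\langle w^{-2}\rangle$ the points $U_j$ contribute $O(1)$, and so does the range $1-r\le y$. In the range $1-r>y$, replacing $V_j^{-2}$ by $v_*^{-2}$ costs $O(y/v_*^4)$, which has a bounded integral. Thus, by~\eqref{eq:ends},
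\[
\langle w^{-2}\rangle\sim\tfrac12g_*(1)\log N .
\]
For fixed $s$ we have $s/\sqrt N=o(\sqrt y)$, so $\langle w^{-1}(w-s/\sqrt N)^{-1}\rangle$ has the same asymptotics. By~\eqref{eq:small}, this average is $O(\log N)$ uniformly for $|s|\le c_0\sqrt N$. Dominated convergence and $m_2(\sigma)=m_4-1$ now give
\[
\cD=\tfrac12g_*(1)\big(3-2m_4+o(1)\big)\,y .
\]
Again $\Delta(\nu_N,\gamma)\ge c\sqrt y$.

\textbf{Case (iii).} For an increasing sequence of positive integers $N_n$, $n\ge1$, put $\varepsilon_n=2^{-n}N_n^{-(p-2)/2}$ and $y_n=\varepsilon_n^{2/3}$. Since $(p-2)/3<1$, we can let $N_n$ grow so fast that $\alpha_{N_n}\le2^{-n}$ and $N_{n-1}N_n^{-1}\ell(y_n)=o(y_n)$. Define $\mu$ by $K_\mu=G_\sigma$, where
\[
\sigma=\Big(1-\sum_n\varepsilon_n\Big)\delta_0+\sum_n\frac{\varepsilon_n}2\big(\delta_{a\sqrt{N_n}}+\delta_{-a\sqrt{N_n}}\big).
\]
Then $\mu$ is symmetric, and $\beta_p(\mu)<\infty$ by Lemma~\ref{lem:mom}.

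Take $N=N_n$ and $y=y_n$ with $n$ large. We have $\tau=0$, $\lambda=O(N_{n-1}/N_n)$ and $\vartheta\le2\varepsilon_n$. So~\eqref{eq:choice} holds and $\cD=-2\cD_3+o(y)$. The atoms of $\sigma^{(N)}$ with $|t|>c_0$ are $\pm a$ and points with $|t|\ge a\sqrt{N_{n+1}/N_n}\to\infty$. All of them except $a$ contribute $O(\varepsilon_n)$ to $\cD_3$. By~\eqref{eq:large} and~\eqref{eq:close},
\[
\cD_3=\frac{a\varepsilon_n}{2N}\sum_j\frac{g_*(r_j)}{V_j-a}+O(\varepsilon_n\ell(y)).
\]
Every term of the sum has negative imaginary part. If $r_j\le\sqrt y$, then $|V_j-a|\le Cy$ by~\eqref{eq:ends} and~\eqref{eq:close}, while $\im V_j\ge y$. So the imaginary part of such a term is at most $-c/y$, and there are at least $N\sqrt y/2$ of these terms. Hence $|\cD_3|\ge c\varepsilon_n/\sqrt y=cy$, and
\[
\Delta(\nu_{N_n},\gamma)\ge c\sqrt{y_n}=c\,2^{-n/3}N_n^{-(p-2)/6}.
\]
Since $\alpha_{N_n}\le2^{-n}$, the proof is complete.
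\end{proof}

The last example explains why the rates are slower than in the monotone case. The trajectory $v_*$ starts from $a$ with zero velocity, so it stays for a long time near a pole of $K_j$ placed at $a$. The trajectory $u_*$, the only one present in the monotone case, passes every point with positive speed. For individual measures with $m_3=0$ and $m_4=3/2$ the logarithmic term in Case~(ii) cancels. The upper bound of Corollary~\ref{cor:moments} still holds for them, but we have not determined the exact order.

\end{document}
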